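\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\olOmega}{\overline\Omega}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness for superlinear Monge--Amp\`ere equations]{A sharp uniqueness theorem for superlinear Monge--Amp\`ere equations\\ on arbitrary bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

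\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open convex set. We prove that
\[
 \det D^2u=f(x,-u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\]
has at most one negative convex solution when $f(x,s)/s^n$ is strictly increasing in $s$ and $f^{-1/n}$ is convex. The exponent $1/n$ is optimal. The case $f=s^p$, $p>n$, is a recent theorem of Y.~Zhou. The same method shows that the Gelfand problem $\det D^2u=\lambda e^{-u}$ has exactly two solutions for every $\lambda$ between zero and the extremal value. The main step is that every solution minimizes the associated functional among the convex functions with the same maximal weighted section.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded open convex set. We consider the Dirichlet problem
\begin{equation}\label{eq:main}
 \begin{split}
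 \det D^2u&=f(x,-u)\quad\text{in }\Omega,\\
 u&=0\qquad\qquad\ \text{on }\partial\Omega.
 \end{split}
\end{equation}
We always assume that $f$ is positive and continuous on $\Omega\times(0,\infty)$ and bounded on $\Omega\times(0,L]$ for each $L>0$. A \emph{solution} is a convex function $u\in C(\olOmega)$, negative in $\Omega$, that satisfies \eqref{eq:main} in the Alexandrov sense. Since the operator has degree $n$, we call $f$ \emph{superlinear} if $f(x,s)/s^n$ is strictly increasing in $s$ for every $x$.

The model case is $f=s^p$. On smooth uniformly convex domains, Lions \cite{Lions} solved the eigenvalue problem $p=n$, and Tso \cite{Tso} obtained existence for $0<p\ne n$ and uniqueness for $0<p<n$. Le \cite{Le18} carried these results over to all bounded convex domains. For $p>n$, after partial results of Huang \cite{Huang} and of Cheng, Huang, and Xu \cite{CHX}, uniqueness was established on every bounded convex domain by Zhou \cite{Zhou}. That proof uses the homogeneity of $s^p$ to normalize two solutions, and then applies the Brunn--Minkowski inequality along the Legendre path between them.

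Less is known beyond the model case. Le \cite{Le26} solved $\det D^2u=(-u)^p\nu$ for a large class of measures $\nu$. Gu \cite{Gu} showed that, for $p>n$, a measure carried by two concentric spheres can produce three solutions. Thus superlinearity needs to be supplemented by a structural condition. Ours is
\begin{equation}\label{eq:H}
 f^{-1/n}\ \text{ is convex on }\ \Omega\times(0,\infty).\tag{H}
\end{equation}
Note that the convexity of $f^{-1/\beta}$ becomes more restrictive as $\beta>0$ increases, and that it holds for all $\beta$ when $f$ is log-concave.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. If $f$ is superlinear, then \eqref{eq:main} has at most one solution. If $f(x,s)/s^n$ is only nondecreasing in $s$, then any two solutions are positive multiples of each other.
\end{theorem}

Taking $f=s^p$ with $p\ge n$ gives both theorems of \cite{Zhou}. No homogeneity is needed, so $f$ may also be $s^pe^s$ with $p\ge n$, $(e^s-1)^n$, $\sinh^ns$, or $s^n\log(1+s)$. For weighted powers we obtain the following.

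\begin{corollary}\label{cor:weight}
Let $p>n$, and let $w$ be a bounded positive function on $\Omega$ such that $w^{-1/(n+p)}$ is convex. Then \eqref{eq:main} with $f=w(x)s^p$ has exactly one solution.
\end{corollary}

This covers all log-concave weights, such as $\dist(x,\partial\Omega)^\gamma$ with $\gamma\ge0$, and also $(1+|x|^2)^{-\gamma}$ with $0\le2\gamma\le n+p$. Our second theorem says that \eqref{eq:H} has the best possible exponent.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] For every $0<\beta<n$ there are a smooth uniformly convex domain $\Omega$, an exponent $p>n$, and a positive $w\in C^\infty(\olOmega)$ such that, for $f=w(x)s^p$, the function $f^{-1/\beta}$ is convex and \eqref{eq:main} has at least two solutions.
\item[(ii)] Let $\beta=n-\frac12$. For every $N$ there is a superlinear $f=f(s)$ of class $C^1$ such that $f^{-1/\beta}$ is convex and \eqref{eq:main} has at least $N$ solutions on some ball.
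\end{itemize}
\end{theorem}

In the smaller class of nonlinearities independent of $x$, the threshold therefore lies between $n-\frac12$ and $n$. We do not determine it, nor do we claim that Corollary~\ref{cor:weight} is optimal for each fixed $p$.

Finally, we turn to problems of Gelfand type,
\begin{equation}\label{eq:gelfand}
 \det D^2u=\lambda f(x,-u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\lambda>0$ and $f(x,0)>0$. For $f=e^s$ on smooth strictly convex domains, the extremal parameter and the existence of a second solution were studied by bifurcation methods in \cite{Jacobsen,ZhangWang}. Radial solutions were counted in \cite{JS}. To our knowledge, the exact number of solutions on a general convex domain was not known.

\begin{theorem}\label{thm:gelfand}
Let $f$ be positive and continuous on $\olOmega\times[0,\infty)$ and satisfy \eqref{eq:H}. Suppose that $f(x,\cdot)^{1/n}$ is nondecreasing and strictly convex for each $x\in\Omega$, and that $f(x,s)/s^n\to\infty$ as $s\to\infty$, uniformly in $x$. Then there is $\lambda^*\in(0,\infty)$ such that \eqref{eq:gelfand} has exactly two solutions for $0<\lambda<\lambda^*$, exactly one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$.
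\end{theorem}

In particular, this applies to $\det D^2u=\lambda e^{-u}$ and to $\det D^2u=\lambda(1-u)^p$ with $p>n$.

We now describe the idea. Problem \eqref{eq:main} is associated with the functional
\[
 \cJ(v)=\frac1{n+1}\int_\Omega|v|\,d\MA[v]-\int_\Omega F(x,|v|)\,dx,
 \qquad F(x,s):=\int_0^sf(x,s')\,ds'.
\]
As in Salani \cite{Salani} and Zhou \cite{Zhou}, we handle the first term through the Legendre transform. The second term is the $f$-mass of the convex set $\{0<s<|v(x)|\}\subset\R^{n+1}$. By Borell's theorem \cite{Borell}, a Brunn--Minkowski inequality for this mass requires the convexity of $f^{-1/(n+1)}$, which is more than \eqref{eq:H}. Condition \eqref{eq:H} does suffice on hyperplanes. Accordingly, for a unit vector $e\in\R^n$ we introduce the maximal section
\begin{equation}\label{eq:M}
 M_e(v):=\max_{r\in\R}A_v(r),\qquad
 A_v(r):=\int_{\Omega\cap\{x\cdot e=r\}}F(x,|v|)\,d\mathcal H^{n-1}.
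\end{equation}
We prove that a solution $u$ minimizes $\cJ$ on $\{M_e=M_e(u)\}$. In the superlinear case it also maximizes $\cJ$ on its ray, and this ray meets every positive level of $M_e$. Comparing two solutions in both orders then forces equality, and rigidity is obtained by varying $e$. For Theorem~\ref{thm:gelfand}, the ray is replaced by a curve of convex envelopes.

The fact that equal maximal sections give a linear Brunn--Minkowski inequality goes back to Bonnesen. Its weighted form is due to Dancs and Uhrin \cite{DU}; see also \cite{Marsiglietti,CSY}. What we add to it is the use of $M_e$ as a constraint for \eqref{eq:main} and the analysis of equality at first order.

Section~\ref{S2} collects the facts we need about the Monge--Amp\`ere energy. The minimizing property and its rigidity are proved in Section~\ref{S3}. Section~\ref{S4} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:gelfand}, and Section~\ref{S5} that of Theorem~\ref{thm:sharp}.

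\section{The Monge--Amp\`ere energy}\label{S2}

Write $K:=\olOmega$, let $h_K$ be its support function, and let $\|\cdot\|$ be the norm of $C(K)$. Denote by $\cC$ the closed cone of convex functions in $C(K)$ that vanish on $\partial\Omega$. Each $v\in\cC$ is either zero or negative in $\Omega$. Its Monge--Amp\`ere measure is $\MA[v](E)=|\partial v(E)|$, and we set
\[
 \cC_0:=\{v\in\cC:\MA[v](\Omega)<\infty\},\qquad \cE(v):=\int_\Omega|v|\,d\MA[v].
\]
Every solution of \eqref{eq:main} belongs to $\cC_0$.

\subsection{The dual form of the energy}

The material of this subsection is essentially contained in \cite[Section~2]{Zhou}. We give the short proofs for functions of finite mass. For $v\in C(K)$ put
\[
 v^*(y):=\max_{x\in K}\bigl(x\cdot y-v(x)\bigr).
\]
If $v\in\cC$, then $0\le v^*-h_K\le\|v\|$, and we define
\[
 P_v:=\{v^*>h_K\},\qquad \cI(v):=\int_{\R^n}(v^*-h_K)\,dy.
\]

\begin{lemma}\label{lem:dual}
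Let $v,z\in\cC_0$. Then $|P_v|=\MA[v](\Omega)$, $\cI(v)<\infty$, and
\begin{align}
 \int_{P_v}\chi(\nabla v^*(y))\,dy&=\int_\Omega\chi\,d\MA[v]
 \quad\text{for every bounded Borel function }\chi,\label{eq:push}\\
 \cI(z)-\cI(v)&\ge\int_\Omega(v-z)\,d\MA[v],\label{eq:support}\\
 \cI(\tau v)&=\frac{\tau^{n+1}}{n+1}\,\cE(v)\quad\text{for }\tau>0.\label{eq:hom}
\end{align}
\end{lemma}

\begin{proof}
At almost every $y$ the convex function $v^*$ is differentiable, and then $\nabla v^*(y)$ is the only maximizer in the definition of $v^*(y)$. Since $\max_{x\in\partial\Omega}(x\cdot y-v(x))=h_K(y)$, this maximizer lies in $\Omega$ exactly when $y\in P_v$. It lies in a Borel set $E\subset\Omega$ exactly when $y\in\partial v(E)$. This gives \eqref{eq:push}, hence $|P_v|=\MA[v](\Omega)$ and $\cI(v)\le\|v\|\,|P_v|$.

Using $\nabla v^*(y)$ as a competitor for $z^*(y)$, we get $z^*-v^*\ge(v-z)\circ\nabla v^*$ almost everywhere in $P_v$. Outside $P_v$ we have $z^*-v^*=z^*-h_K\ge0$. Integration yields \eqref{eq:support}.

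Since $(\tau v)^*(y)=\tau v^*(y/\tau)$, we have $\cI(\tau v)=\tau^{n+1}\cI(v)$. Then \eqref{eq:support} with $z=\tau v$ reads $(\tau^{n+1}-1)\cI(v)\ge(\tau-1)\cE(v)$. Letting $\tau\to1$ from both sides gives $(n+1)\cI(v)=\cE(v)$.
\end{proof}

In particular, on $\cC_0$,
\[
 \cJ=\cI-\cS,\qquad\text{where}\quad \cS(v):=\int_\Omega F(x,|v|)\,dx.
\]

\begin{lemma}\label{lem:sol}
Let $u$ be a solution of \eqref{eq:main}. For every bounded Borel function $\eta$ on $\R^n$,
\begin{equation}\label{eq:pull}
 \int_\Omega\eta(\nabla u)\,f(x,|u|)\,dx=\int_{P_u}\eta\,dy.
\end{equation}
Moreover, the preimage under $\nabla u$ of a null set is a null set.
\end{lemma}

\begin{proof}
The set where $u$ is not differentiable is Lebesgue null, hence $\MA[u]$-null. By \eqref{eq:push}, for almost every $y\in P_u$ the function $u$ is differentiable at $\nabla u^*(y)$, with gradient $y$. Now apply \eqref{eq:push} to $\chi=\eta\circ\nabla u$. The last assertion follows from \eqref{eq:pull}, because $f>0$.
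\end{proof}

\subsection{The Dirichlet problem}

We shall use the following standard facts; see \cite[Chapter~2]{Figalli}. If $v,z\in C(K)$ are convex, $\MA[v]\le\MA[z]$, and $v\ge z$ on $\partial\Omega$, then $v\ge z$. Each finite Borel measure on $\Omega$ equals $\MA[v]$ for exactly one $v\in\cC$. Subsets of $\cC$ with bounded total mass are relatively compact in $C(K)$, and $\MA$ is weakly continuous under uniform convergence. Consequently, if $f$ is continuous on $K\times[0,\infty)$, the relation
\begin{equation}\label{eq:T}
 \MA[\cT v]=f(x,|v|)\,dx
\end{equation}
defines a continuous map $\cT:\cC\to\cC$ that sends bounded sets to relatively compact sets. Comparison with a paraboloid shows that, for $z\in\cC$ and $B_\rho(x_*)\subset\Omega$,
\begin{equation}\label{eq:lower}
 \MA[z]\ge a\,dx\ \text{ in }B_\rho(x_*)\quad\Longrightarrow\quad |z(x_*)|\ge\tfrac12a^{1/n}\rho^2.
\end{equation}

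For weighted powers we also need Le's existence theorem.

\begin{lemma}[{\cite[Theorem~1.1(i)]{Le26}}]\label{lem:Le}
Let $p>n$ and $f=w(x)s^p$, with $w$ positive, continuous, and bounded. Then \eqref{eq:main} has a solution that minimizes
\[
 \mathcal R(v):=\cE(v)\Bigl(\int_\Omega w|v|^{p+1}\,dx\Bigr)^{-\frac{n+1}{p+1}}
\]
among the nonzero $v\in\cC$ with $\cE(v)<\infty$.
\end{lemma}

\section{Maximal sections and rigidity}\label{S3}

In this section we assume \eqref{eq:H}. For $v\in\cC$, the function $F(x,|v|)$, extended by zero, is continuous on $\R^n$. Hence the function $A_v$ in \eqref{eq:M} is continuous. The functional $M_e$ is continuous on $\cC$ and nondecreasing in $|v|$. All our uniqueness statements rest on the next proposition.

\begin{proposition}\label{prop:key}
Let $u$ be a solution of \eqref{eq:main} and let $v\in\cC_0$.
\begin{itemize}
\item[(i)] If $M_e(v)=M_e(u)$ for some unit vector $e$, then $\cJ(v)\ge\cJ(u)$. In the case of equality, $|P_v|\le|P_u|$.
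\item[(ii)] If $M_e(v)=M_e(u)$ for every unit vector $e$ and $\cJ(v)=\cJ(u)$, then $v=u$.
\end{itemize}
\end{proposition}

The geometric input is the endpoint case of the Borell--Brascamp--Lieb inequality \cite{Borell,BL}; see also \cite[Section~10]{Gardner}.

\begin{lemma}[Borell--Brascamp--Lieb]\label{lem:BBL}
Let $0<t<1$, and let $g_0,g_1,g$ be nonnegative integrable functions on $\R^n$ such that
\[
 g\bigl((1-t)\xi_0+t\xi_1\bigr)\ge\bigl((1-t)g_0(\xi_0)^{-1/n}+tg_1(\xi_1)^{-1/n}\bigr)^{-n}
\]
whenever $g_0(\xi_0)g_1(\xi_1)>0$. Then $\int g\ge\min\{\int g_0,\int g_1\}$.
\end{lemma}

Let $D_0,D_1\subset\Omega\times(0,\infty)$ be nonempty bounded convex sets lying in parallel hyperplanes of $\R^{n+1}$. Identify these hyperplanes, and those parallel to them, with $\R^n$ by orthogonal projection. By \eqref{eq:H}, Lemma~\ref{lem:BBL} gives
\begin{equation}\label{eq:slice}
 \int_{(1-t)D_0+tD_1}f\,d\mathcal H^n\ge\min_{i=0,1}\int_{D_i}f\,d\mathcal H^n.
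\end{equation}

Fix $e$, and let $(r_-,r_+):=\{x\cdot e:x\in\Omega\}$. For $v\in\cC\setminus\{0\}$, the number $A_v(r)$ is the $f$-mass of the section
\[
 D_v(r):=\{(x,s):x\in\Omega,\ x\cdot e=r,\ 0<s<|v(x)|\}
\]
of a convex set. Thus $A_v$ is positive exactly on $(r_-,r_+)$, and it is quasi-concave by \eqref{eq:slice}. We first match the sections of two such sets.

\begin{lemma}\label{lem:match}
Let $u,v\in\cC\setminus\{0\}$ satisfy $M_e(u)=M_e(v)$. There are nondecreasing Lipschitz maps $r_0,r_1$ of $[r_-,r_+]$ onto itself such that, for all $\sigma$,
\[
 r_0(\sigma)+r_1(\sigma)=2\sigma,\qquad A_u(r_0(\sigma))=A_v(r_1(\sigma)).
\]
\end{lemma}

\begin{proof}
Let $c_0$ and $c_1$ be maximum points of $A_u$ and $A_v$. On $[r_-,c_0]$ and $[r_-,c_1]$, respectively, these functions are continuous and nondecreasing, and they have the same range. Hence
\[
 \omega(r):=\min\{r'\in[r_-,c_1]:A_v(r')=A_u(r)\}
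\]
is well defined and nondecreasing on $[r_-,c_0]$. Fill the jumps of its graph with vertical segments, and add the segment from $(c_0,\omega(c_0))$ to $(c_0,c_1)$. We obtain a continuous monotone curve from $(r_-,r_-)$ to $(c_0,c_1)$. By continuity and monotonicity, $A_u(r)=A_v(r')$ at each of its points $(r,r')$. The reflected construction joins $(c_0,c_1)$ to $(r_+,r_+)$. Parametrize the union of the two curves by $\sigma=(r+r')/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $M_e(v)=M_e(u)$; in particular, $v\ne0$. Let $\Gamma_e\subset[r_-,r_+]^2$ be the compact curve traced by the pair $(r_0,r_1)$ of Lemma~\ref{lem:match}.

\smallskip
\emph{Step 1. A restricted convolution.}
For $0<t<1$ and $x\in\Omega$, call $(x_0,x_1)\in K\times K$ admissible if
\[
 x=(1-t)x_0+tx_1,\qquad (x_0\cdot e,\,x_1\cdot e)\in\Gamma_e.
\]
Let $\varphi_t(x)$ be the maximum of $(1-t)|u(x_0)|+t|v(x_1)|$ over the admissible pairs, and let $\varphi_t(x)=0$ if there are none. By compactness, $\varphi_t$ is upper semicontinuous.

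The map $r_t:=(1-t)r_0+tr_1$ is an increasing bi-Lipschitz bijection of $[r_-,r_+]$. The section of $\{0<s<\varphi_t(x)\}$ by the hyperplane $\{x\cdot e=r_t(\sigma)\}$ contains
\[
 (1-t)D_u(r_0(\sigma))+tD_v(r_1(\sigma)).
\]
By \eqref{eq:slice}, its $f$-mass is at least the common value $A_u(r_0(\sigma))=A_v(r_1(\sigma))$. Fubini's theorem and a change of variables give
\begin{equation}\label{eq:chord}
 \int_\Omega F(x,\varphi_t)\,dx
 \ge\int_{r_-}^{r_+}\bigl((1-t)A_u(r_0)r_0'+tA_v(r_1)r_1'\bigr)\,d\sigma
 =(1-t)\cS(u)+t\cS(v).
\end{equation}

\emph{Step 2. Differentiation at $t=0$.}
Let $G$ be the set of $x\in\Omega$ such that $u$ is differentiable at $x$ and $v^*$ is differentiable at $y=\nabla u(x)$. It has full measure by Lemma~\ref{lem:sol}. For $x\in G$ put
\[
 Tx:=\nabla v^*(y)\in K,\qquad \psi(x):=v^*(y)-u^*(y).
\]
Neither $T$ nor $\psi$ depends on $e$, and $|\psi|\le\|u-v\|$. For an admissible pair we have $u(x_0)\ge u(x)+y\cdot(x_0-x)$ and $(1-t)(x_0-x)=-t(x_1-x)$. Since $u^*(y)=x\cdot y-u(x)$, it follows that
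\begin{equation}\label{eq:first}
 (1-t)|u(x_0)|+t|v(x_1)|\le|u(x)|+t\bigl[x_1\cdot y-v(x_1)-u^*(y)\bigr].
\end{equation}
The bracket is at most $\psi(x)$, with equality only for $x_1=Tx$. Fix a sequence $t_k\downarrow0$. Then $\varphi_{t_k}\le|u|+t_k\|u-v\|$ on $G$, and
\[
 \psi_e(x):=\limsup_{k\to\infty}\frac{\varphi_{t_k}(x)-|u(x)|}{t_k}\le\psi(x).
\]
Here the indices $k$ with no admissible pair cause no difficulty, since along them the quotient tends to $-\infty$. Moreover,
\begin{equation}\label{eq:contact}
 \psi_e(x)=\psi(x)\quad\Longrightarrow\quad(x\cdot e,\,Tx\cdot e)\in\Gamma_e.
\end{equation}
Indeed, if equality holds, then along a subsequence the maximizing pairs satisfy $x_0\to x$ and, by \eqref{eq:first}, $x_1\to Tx$. The curve $\Gamma_e$ is closed, so \eqref{eq:contact} follows.

The quotients $\bigl(F(x,\varphi_{t_k})-F(x,|u|)\bigr)/t_k$ are bounded above by a constant, and their upper limit is at most $f(x,|u|)\psi_e$. From \eqref{eq:chord}, Fatou's lemma, and \eqref{eq:pull} we obtain
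\begin{equation}\label{eq:chain}
 \begin{split}
 \cS(v)-\cS(u)&\le\int_\Omega f(x,|u|)\psi_e\,dx\le\int_\Omega f(x,|u|)\psi\,dx\\
 &=\int_{P_u}(v^*-u^*)\,dy
 =\cI(v)-\cI(u)-\int_{P_v\setminus P_u}(v^*-h_K)\,dy.
 \end{split}
\end{equation}
Hence $\cJ(v)\ge\cJ(u)$, and equality forces $|P_v\setminus P_u|=0$. This proves (i).

\smallskip
\emph{Step 3. Rigidity.}
Under the assumptions of (ii), equality holds throughout \eqref{eq:chain} for every $e$. Choose a countable dense set $Z$ of unit vectors. By \eqref{eq:contact}, there is a set $G'\subset G$ of full measure such that
\begin{equation}\label{eq:onGamma}
 (x\cdot e,\,Tx\cdot e)\in\Gamma_e\qquad\text{for all }x\in G',\ e\in Z.
\end{equation}
The curves $\Gamma_e$ are monotone. Thus, for distinct $x,x'\in G'$,
\[
 \bigl((x-x')\cdot e\bigr)\bigl((Tx-Tx')\cdot e\bigr)\ge0
\]
for all $e\in Z$, and hence for all $e$. Therefore $Tx-Tx'=c(x,x')(x-x')$ with $c(x,x')\ge0$. Adding these relations around a nondegenerate triangle shows that its three sides carry the same coefficient. As $n\ge2$ and $G'$ has full measure, any two pairs of points are linked by a chain of such triangles. So $c$ is constant, and $Tx=cx+b$ on $G'$ for some $b\in\R^n$.

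Fix $e\in Z$. By \eqref{eq:onGamma} and continuity, the map $r\mapsto cr+b\cdot e$ sends $[r_-,r_+]$ into itself, and $A_u(r)=A_v(cr+b\cdot e)$ on this interval. Since $A_u$ is not constant, $c>0$. Both $A_u$ and $A_v$ vanish on $[r_-,r_+]$ precisely at the endpoints, so $cr_\pm+b\cdot e=r_\pm$. It follows that $c=1$ and $b\cdot e=0$. As $e\in Z$ was arbitrary, $Tx=x$ on $G'$. This means that $\nabla u(x)\in\partial v(x)$, so $\nabla u=\nabla v$ almost everywhere. The boundary condition now gives $u=v$.
\end{proof}

\section{Proof of the main theorems}\label{S4}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $f(x,s)/s^n$ is nondecreasing in $s$, and let $u$ be a solution. By \eqref{eq:hom} and the equation,
\[
 \frac{d}{d\tau}\cJ(\tau u)=\tau^n\int_\Omega|u|^{n+1}
 \left(\frac{f(x,|u|)}{|u|^n}-\frac{f(x,\tau|u|)}{(\tau|u|)^n}\right)dx.
\]
The integrand is nonnegative for $\tau<1$ and nonpositive for $\tau>1$. Hence
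\begin{equation}\label{eq:ray}
 \cJ(\tau u)\le\cJ(u)\qquad(\tau>0).
\end{equation}
If equality holds, then $f(x,\tau|u|)=\tau^nf(x,|u|)$ in $\Omega$, so $\tau u$ is again a solution. For superlinear $f$, equality is possible only when $\tau=1$. Furthermore, $F(x,\tau s)\ge\tau^{n+1}F(x,s)$ for $\tau\ge1$. Therefore the continuous function $\tau\mapsto M_e(\tau u)$, which vanishes at $\tau=0$, takes every positive value.

Let $u_0,u_1$ be two solutions and fix $e$. Choose $\tau_0,\tau_1>0$ such that
\[
 M_e(\tau_1u_1)=M_e(u_0),\qquad M_e(\tau_0u_0)=M_e(u_1).
\]
Proposition~\ref{prop:key}(i) and \eqref{eq:ray} give
\[
 \cJ(u_0)\le\cJ(\tau_1u_1)\le\cJ(u_1)\le\cJ(\tau_0u_0)\le\cJ(u_0).
\]
All these numbers are thus equal, and $\tau_1u_1$ is a solution. Applying the equality statement of Proposition~\ref{prop:key}(i) to $u_0$ and $\tau_1u_1$ in both orders, we find $|P_{u_0}|=\tau_1^n|P_{u_1}|$. In particular, $\tau_1$ does not depend on $e$. Proposition~\ref{prop:key}(ii) now yields $u_0=\tau_1u_1$. If $f$ is superlinear, then $\tau_1=1$.
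\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weight}]
For $k>0$, the function
\begin{equation}\label{eq:persp}
 Q_k(a,s):=a^{1+k}s^{-k}
\end{equation}
is convex on $(0,\infty)^2$ and increasing in $a$. Hence $f^{-1/n}=Q_{p/n}(w^{-1/(n+p)},s)$ is convex. Uniqueness follows from Theorem~\ref{thm:main}, and existence from Lemma~\ref{lem:Le}.
\end{proof}

\subsection{Exact multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm:gelfand}]
We define $\cJ$, $M_e$, and $\cT=\cT_\lambda$ with $\lambda f$ in place of $f$, and write $g:=(\lambda f)^{1/n}$. The new point is Step~2. The other steps follow the classical scheme for convex nonlinearities; compare \cite{Amann}.

\smallskip
\emph{Step 1. The extremal parameter.}
Fix a ball compactly contained in $\Omega$. By convexity, $|v|\ge c\|v\|$ on this ball for every $v\in\cC$. Thus \eqref{eq:lower} gives
\begin{equation}\label{eq:expand}
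 \|\cT_\lambda v\|^n\ge c'\lambda\min_{x\in K}f(x,c\|v\|)
\end{equation}
with $c,c'>0$ depending only on $\Omega$. By the positivity and the growth of $f$, the set $\Lambda$ of parameters for which a solution exists is bounded. For the same reason, solutions are uniformly bounded when $\lambda$ stays away from $0$.

Call $z\in\cC$ a subsolution if $\MA[z]\ge\lambda f(x,|z|)\,dx$. The map $\cT_\lambda$ preserves order. So, if a subsolution exists, the iterates $\cT_\lambda^k0$ decrease to a solution $\bar u$ that lies above every subsolution, and in particular above every solution. The function $z\in\cC$ with $\MA[z]=dx$ is a subsolution for small $\lambda$, and a solution for one parameter is a subsolution for all smaller ones. Together with compactness, this shows that $\Lambda=(0,\lambda^*]$ for some $\lambda^*\in(0,\infty)$.

\smallskip
\emph{Step 2. There are at most two solutions.}
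By \eqref{eq:H}, $f$ is locally Lipschitz in $\Omega\times(0,\infty)$. For any solution, the right-hand side of \eqref{eq:gelfand} is therefore locally Lipschitz and lies between two positive constants. By Caffarelli's theorems \cite{C1,C2}, the solution is strictly convex and of class $C^2$ in $\Omega$.

Let $u\ne\bar u$ be a solution and put $\zeta:=\bar u-u\ge0$. Since $\det D^2\bar u\le\det D^2u$, the strong maximum principle gives $\zeta>0$ in $\Omega$. For $\theta\ge0$, let $z_\theta:=\bar u-\theta\zeta$, and let $\gamma_\theta$ be the convex envelope of $z_\theta$ on $K$. Then
\[
 \max\{1,\theta\}\,u\le\gamma_\theta\le z_\theta\le0,\qquad
 \gamma_\theta^*=z_\theta^*,\qquad
 \|\gamma_\theta-\gamma_{\theta'}\|\le|\theta-\theta'|\,\|\zeta\|.
\]
The first relation shows that $\gamma_\theta\in\cC$ and $P_{\gamma_\theta}\subset P_{\max\{1,\theta\}u}$, so $\gamma_\theta\in\cC_0$. We claim that
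\begin{equation}\label{eq:path}
 \cJ(\gamma_\theta)<\cJ(u)\qquad\text{for }\theta\ne1.
\end{equation}

At a differentiability point $y$ of $\gamma_\theta^*=z_\theta^*$, any maximizer for $z_\theta^*(y)$ is also the unique maximizer for $\gamma_\theta^*(y)$. Hence $\MA[\gamma_\theta]$ is concentrated on the contact set $E_\theta:=\{x\in\Omega:\gamma_\theta(x)=z_\theta(x)\}$. On this set we have $\partial\gamma_\theta=\{\nabla z_\theta\}$ and $D^2z_\theta\ge0$. The area formula gives
\[
 \MA[\gamma_\theta]\le\mathbf 1_{E_\theta}\det D^2z_\theta\,dx,
\]
with equality for $\theta\le1$, when $z_\theta$ is convex.

We now use the concavity of $\det^{1/n}$ on nonnegative matrices and the strict convexity of $g$ in $s$. For $0<\theta<1$,
\begin{equation}\label{eq:sub}
 (\det D^2z_\theta)^{1/n}\ge\theta g(x,|u|)+(1-\theta)g(x,|\bar u|)>g(x,|z_\theta|)\quad\text{in }\Omega.
\end{equation}
For $\theta>1$ we write $u=\theta^{-1}z_\theta+(1-\theta^{-1})\bar u$ and obtain
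\begin{equation}\label{eq:super}
 (\det D^2z_\theta)^{1/n}\le\theta g(x,|u|)-(\theta-1)g(x,|\bar u|)<g(x,|z_\theta|)\quad\text{on }E_\theta.
\end{equation}

The function $\theta\mapsto\cI(\gamma_\theta)=\int(z_\theta^*-h_K)\,dy$ is finite, convex, and nondecreasing, hence locally Lipschitz on $[0,\infty)$. By \eqref{eq:support} and the concentration on $E_\theta$,
\[
 \cI(\gamma_{\theta'})-\cI(\gamma_\theta)\ge\int_\Omega(z_\theta-z_{\theta'})\,d\MA[\gamma_\theta]
 =(\theta'-\theta)\int_\Omega\zeta\,d\MA[\gamma_\theta].
\]
This identifies its derivative almost everywhere, as in Le's formula for the energy of envelopes \cite[Theorem~1.3]{Le26}. Consequently $j(\theta):=\cI(\gamma_\theta)-\int_\Omega\int_0^{|z_\theta|}\lambda f(x,s)\,ds\,dx$ satisfies
\[
 j'(\theta)=\int_\Omega\zeta\,d\MA[\gamma_\theta]-\int_\Omega\zeta\,g(x,|z_\theta|)^n\,dx
 \qquad\text{for a.e. }\theta.
\]
By \eqref{eq:sub} and \eqref{eq:super}, this is positive for $\theta<1$ and negative for $\theta>1$. Since $\cJ(\gamma_\theta)\le j(\theta)$ and $j(1)=\cJ(u)$, the claim \eqref{eq:path} follows.

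Now let $u_0,u_1$ be solutions different from $\bar u$, with associated curves $\gamma^0,\gamma^1$, and fix $e$. The continuous function $\theta\mapsto M_e(\gamma^i_\theta)$ starts at $M_e(\bar u)\le M_e(u_{1-i})$. It tends to infinity, because $|\gamma_\theta^i|\ge\theta(\bar u-u_i)$. Choose $\theta_i$ with $M_e(\gamma^i_{\theta_i})=M_e(u_{1-i})$. Proposition~\ref{prop:key}(i) and \eqref{eq:path} give
\[
 \cJ(u_0)\le\cJ(\gamma^1_{\theta_1})\le\cJ(u_1)\le\cJ(\gamma^0_{\theta_0})\le\cJ(u_0).
\]
By the strictness in \eqref{eq:path}, $\theta_0=\theta_1=1$. Thus $\cJ(u_0)=\cJ(u_1)$ and $M_e(u_0)=M_e(u_1)$ for every $e$. Proposition~\ref{prop:key}(ii) shows that $u_0=u_1$.

\smallskip
\emph{Step 3. There are two solutions for $\lambda<\lambda^*$.}
Let $u_*$ be a solution for $\lambda^*$. Choose $\eps>0$ so that $\lambda f(x,|u_*|+\eps)\le\lambda^*f(x,|u_*|)$ on $K$. The set
\[
 U:=\{v\in\cC:|v|<|u_*|+\eps\text{ on }K\}
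\]
is bounded, convex, and relatively open, and it contains $0$. By comparison, $\cT_\lambda(\overline U)\subset U$. Hence the fixed point index of $\cT_\lambda$ on $U$, relative to the cone $\cC$, is $1$. By \eqref{eq:expand}, $\|\cT_\lambda v\|>\|v\|$ when $\|v\|=R$ is large, so the index on $\{v\in\cC:\|v\|<R\}$ is $0$; see \cite[Section~2.3]{GL} for both facts. There is therefore one solution in $U$ and another outside $\overline U$.

\smallskip
\emph{Step 4. There is only one solution for $\lambda=\lambda^*$.}
Otherwise, \eqref{eq:sub} with $\theta=\frac12$ gives $z\in\cC\cap C^2(\Omega)$ such that $(\det D^2z)^{1/n}=\mu(x)g(x,|z|)$, where $\mu$ is continuous and $\mu>1$ in $\Omega$. As $g$ is positive, convex, and nondecreasing in $s$, there is a constant $C$ with
\[
 g(x,(1+\eta)|z|)\le(1+C\eta|z|)\,g(x,|z|)\qquad(0<\eta<1).
\]
Consider the ratio $(1+\eta)\mu/(1+C\eta|z|)$. Where $C|z|\le\frac12$, it is at least $(1+\eta)/(1+\eta/2)$. On the compact set $\{C|z|\ge\frac12\}\subset\Omega$, it exceeds a constant greater than $1$ once $\eta$ is small. So $(1+\eta)z$ is a subsolution for some $\lambda>\lambda^*$, contrary to Step~1.
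\end{proof}

\section{Optimality of the exponent}\label{S5}

The first example is built near a vertex of a simplex. The weight is concentrated enough at the vertex to create a solution of small energy. It is also mild enough for a second solution to persist at unit scale.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Fix $\alpha\in(\frac n{n+1},1)$ and set
\[
 \kappa:=\frac{n-\beta}2,\qquad p:=n+\kappa,\qquad q:=n-\frac\kappa\alpha,\qquad
 b_0:=2n-\kappa,\qquad b_1:=2n+\kappa\alpha.
\]
Then $0<q<n<p$, $b_0=p+\beta$, $d:=b_1-b_0>0$, and
\begin{equation}\label{eq:exp}
 q\alpha-b_0=p\alpha-b_1=n(\alpha-2).
\end{equation}
Let $\ell(x):=x_1+\dots+x_n$ and $\Sigma:=\{x:x_1,\dots,x_n>0,\ \ell(x)<1\}$. Fix a closed ball $B=\overline B_\rho(x_*)\subset\Sigma$. For $\eps,\delta\in(0,1)$, choose a smooth uniformly convex domain $\Omega$ with $B\cup\eps B\subset\Omega\subset\Sigma$, and define
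\[
 w:=(\ell+\eps)^{-b_1}(\ell+\eps+\delta)^d,\qquad f:=w(x)s^p.
\]
In the notation \eqref{eq:persp}, $w^{-1/b_0}=Q_{d/b_0}(\ell+\eps,\ell+\eps+\delta)$ is convex. Hence so is $f^{-1/\beta}=Q_{p/\beta}(w^{-1/b_0},s)$. Below, the positive constants $c,C$ do not depend on $\eps$, $\delta$, $\Omega$, or the parameter $L$. Since $w=(\ell+\eps)^{-b_0}(1+\delta/(\ell+\eps))^d$,
\[
 c\le w\le C\bigl(\ell^{-b_0}+\delta^d\ell^{-b_1}\bigr)\quad\text{in }\Omega.
\]

\emph{A solution at unit scale.}
For $L>1/\ell(x_*)$, take $\delta^d=L^{q-p}$ and consider the bounded closed convex set
\[
 \mathcal K:=\{v\in\cC:v(x_*)=-1,\ |v|\le L\ell^\alpha\}.
\]
It contains the conical function in $\cC$ with vertex $(x_*,-1)$, whose absolute value is at most $\ell/\ell(x_*)$. By convexity, each $v\in\mathcal K$ satisfies $|v|\le C$ in $\Omega$ and $|v|\ge\frac12$ in $B_{\rho/2}(x_*)$. Thus $|\cT v(x_*)|\ge c$ by \eqref{eq:lower}. On the other hand, \eqref{eq:exp} gives
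\[
 w|v|^p\le C\bigl(\ell^{-b_0}|v|^q+\delta^d\ell^{-b_1}|v|^p\bigr)\le CL^q\ell^{\,n(\alpha-2)}.
\]
The function $\Phi:=-(x_1\cdots x_n)^{\alpha/n}$ is convex on $\Sigma$, with $-\ell^\alpha\le\Phi\le0$ and
\[
 \det D^2\Phi=(\alpha/n)^n(1-\alpha)(x_1\cdots x_n)^{\alpha-2}\ge c\,\ell^{\,n(\alpha-2)}.
\]
By comparison, $|\cT v|\le CL^{q/n}\ell^\alpha$. Since $q<n$, we can fix $L$, and with it $\delta$, independently of $\eps$ so that $v\mapsto\cT v/|\cT v(x_*)|$ maps $\mathcal K$ into itself.

Schauder's theorem gives $v\in\mathcal K$ with $\cT v=tv$ and $0<t\le CL^{q/n}$. Then $u_0:=t^{-n/(p-n)}v$ solves \eqref{eq:main}. The energy $\cE(u_0)=\int_\Omega w|u_0|^{p+1}\,dx$ has a positive lower bound independent of $\eps$. The same is then true of $\mathcal R(u_0)=\cE(u_0)^{(p-n)/(p+1)}$.

\smallskip
\emph{A solution of small energy.}
Let $v_\eps\in\cC$ be the conical function with vertex $(\eps x_*,-1)$. Its Monge--Amp\`ere measure is concentrated at $\eps x_*$. Since $\eps B\subset\Omega$, its subgradients there have length at most $1/(\eps\rho)$, so $\cE(v_\eps)\le C\eps^{-n}$. On $B_{\eps\rho/2}(\eps x_*)$ we have $|v_\eps|\ge\frac12$ and $w\ge\delta^d(2\eps)^{-b_1}$. Therefore
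\[
 \mathcal R(v_\eps)^{p+1}\le C\delta^{-d(n+1)}\eps^{-n(p+1)+(n+1)(b_1-n)}
 =C\delta^{-d(n+1)}\eps^{\kappa((n+1)\alpha-n)},
\]
which tends to $0$ with $\eps$. For small $\eps$, the solution $u_1$ given by Lemma~\ref{lem:Le} satisfies $\mathcal R(u_1)\le\mathcal R(v_\eps)<\mathcal R(u_0)$. Hence $u_1\ne u_0$.
\end{proof}

The second example uses the oscillation mechanism of Joseph and Lundgren \cite{JL}. Reductions of radial Hessian equations to Lotka--Volterra systems, like the one below, appear in \cite{MSV}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
For $s_1\in(\frac23,1)$, to be chosen at the end, let $f:=\Psi^{-\beta}$, where
\[
 \Psi(s):=\begin{cases}
 \frac4{27}s^{-2},&0<s\le\frac23,\\
 1-s,&\frac23\le s\le s_1,\\
 (1-s_1)(s/s_1)^{-s_1/(1-s_1)},&s\ge s_1.
 \end{cases}
\]
The function $\Psi$ is convex and $C^1$, and $sf'/f\ge2\beta>n$, so $f$ is superlinear. We look for solutions of the form $u=\sigma(|x|)-1$. While $1-s_1\le\sigma\le\frac13$, the equation reads
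\begin{equation}\label{eq:ode}
 (\sigma'/r)^{n-1}\sigma''=\sigma^{-\beta}.
\end{equation}
Let $\sigma_1$ be a solution of \eqref{eq:ode} with $\sigma_1(0)=1$ and $\sigma_1'(0)=0$, obtained from the integral form $(\sigma')^n=n\int_0^rt^{n-1}\sigma^{-\beta}\,dt$. It exists for all $r$, since $\sigma_1'\le r$, and it is convex and unbounded. For $0<\eps<\frac13$, the function $\sigma_\eps(r):=\eps\sigma_1(\eps^{-(n+\beta)/(2n)}r)$ also solves \eqref{eq:ode}.

For a solution of \eqref{eq:ode}, the scale-invariant quantities $a:=r\sigma'/\sigma$ and $b:=(r/\sigma')^n\sigma^{-\beta}$ satisfy, as functions of $\log r$,
\[
 \dot a=a(1+b-a),\qquad \dot b=b(n-\beta a-nb).
\]
The positive equilibrium is $(a_*,b_*)=(4n,1)/(4n-1)$. The function
\[
 V:=\beta(a-a_*\log a)+b-b_*\log b
\]
is proper on the open positive quadrant, and $\dot V=-\beta(a-a_*)^2-n(b-b_*)^2$. Hence the orbit of $\sigma_1$, which is not stationary, converges to $(a_*,b_*)$. The characteristic polynomial of the linearization has discriminant
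\[
 (a_*-nb_*)^2-4\beta a_*b_*=\frac{n(8-7n)}{(4n-1)^2}<0.
\]
So the orbit winds around the equilibrium infinitely many times.

At the level $\sigma=\frac13$, the pair $(a,b)$ determines $(r,\sigma')$ by a diffeomorphism of the quadrant. Continue these data by the equation $(\sigma'/r)^{n-1}\sigma''=f(1-\sigma)$, which on this range does not involve $s_1$. As $\sigma$ is convex and increasing, it reaches $1$ at a finite radius $R(a,b)$. Taking $\sigma$ as the independent variable, we see that the map from $(r,\sigma')$ at level $\frac13$ to $(r,\sigma')$ at level $1$ is the flow of a smooth planar system. It is thus a local diffeomorphism, and $\nabla R(a_*,b_*)\ne0$. It follows that the spiral crosses the curve $\{R=R_*\}$, where $R_*:=R(a_*,b_*)$, infinitely often.

The value of $(a,b)$ for $\sigma_\eps$ at level $\frac13$ is its value for $\sigma_1$ at level $1/(3\eps)$. We therefore obtain $\eps_1>\eps_2>\cdots$ such that the continuation of each $\sigma_{\eps_k}$ reaches $1$ exactly at $R_*$. With $s_1:=1-\eps_N$, the first $N$ of them give solutions of \eqref{eq:main} on $B_{R_*}(0)$. These are distinct, because $u(0)=\eps_k-1$.
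\end{proof}

\end{document}
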